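\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{etoolbox}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\AtBeginEnvironment{proof}{\setcounter{step}{0}}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont,label=(\roman*),leftmargin=*}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\rC}{\mathrm C}
\newcommand{\rX}{\mathrm X}
\newcommand{\sE}{\mathcal E}
\newcommand{\sW}{\mathcal W}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
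\newcommand{\sN}{\mathcal N}
\newcommand{\sD}{\mathcal D}
\newcommand{\sT}{\mathcal T}
\newcommand{\sK}{\mathcal K}
\newcommand{\sI}{\mathcal I}
\newcommand{\sP}{\mathcal P}
\newcommand{\nH}{\nabla_{\rH}}
\newcommand{\DH}{\Delta_{\rH}}
\DeclareMathOperator{\divH}{div_{\rH}}
\DeclareMathOperator{\curlH}{curl_{\rH}}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\mathsf d}

\title{Unique ergodicity of the primitive equations driven by a localized stochastic wind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, stochastic wind stress, boundary noise, invariant measure, mixing, unique continuation}

\begin{document}

\begin{abstract}
The three-dimensional primitive equations are studied on a periodic layer, with a white-in-time wind stress at the surface as the only forcing. Five Brownian motions, with profiles supported in an arbitrarily small patch of the surface, are shown to produce a unique invariant measure, which attracts every solution faster than any power of time. The amplitudes are arbitrary, and further profiles may be added. The proof rests on an almost sure unique continuation theorem for the adjoint linearized equations, in which H\"ormander brackets are read off from the boundary singularity of the stochastic convolution.
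\end{abstract}
\maketitle

\section{Introduction}

The primitive equations describe the large-scale motion of the ocean under the hydrostatic approximation. Their analysis goes back to Lions, Temam, and Wang~\cite{LTW}, and Cao and Titi~\cite{CT} showed that strong solutions are global in three dimensions. Ocean currents are driven through the surface by a rapidly fluctuating wind. Binz, Hieber, Hussein, and Saal~\cite{BHHS} modelled this by a Neumann condition which is white in time and constructed local solutions. Z\"ochling~\cite{Z} obtained global solutions when the stress consists of finitely many Brownian motions with smooth profiles.

In this article we ask whether the wind alone determines the long-time statistics of this model. The forcing is degenerate in three ways. It is finite-dimensional, it acts only on the boundary, and we allow it to vanish outside a small part of the boundary.

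Theorem~\ref{thm-main} gives a positive answer under an algebraic condition on the profiles, which does not involve the viscosity, the depth, or the amplitudes. There is exactly one invariant measure, it attracts all solutions at a superpolynomial rate, and its finite-dimensional projections have densities. By Proposition~\ref{prop-examples}, the condition holds for five profiles supported in any prescribed open subset of the surface, and also for the lowest Fourier modes.

The ergodic theory of the primitive equations has so far been concerned with body forces. Invariant measures were constructed in~\cite{GKVZ}, and uniqueness under nondegenerate white noise is studied in~\cite{DZZ,Ag}. Bounded degenerate noise is treated in~\cite{BGN}. The closest result is due to Lin, Liu, and Lu~\cite{LLL}, who prove exponential mixing for a white body force with finitely many Fourier modes. For the Navier--Stokes equations, such forces were treated by Hairer and Mattingly~\cite{HM06,HM11}. Shirikyan~\cite{S15,S21} proved mixing for localized and boundary forces which are bounded and regular in time, and Liu, Xiang, and Zhang~\cite{LXZ} did so for a localized white body force. To our knowledge, not even the existence of an invariant measure was known for the model of~\cite{BHHS,Z}. In contrast to~\cite{LLL}, we do not obtain an exponential rate.

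The usual H\"ormander calculus is not available here. The noise directions are measures carried by the surface, and the nonlinearity cannot be evaluated on them. We work instead with a solution $\varphi$ of the adjoint linearized equations whose surface trace is orthogonal to the profiles $g_j$. Near the surface, the velocity has the form
\begin{equation*}
V(t,x,z)=\sum_jg_j(x)Y_j(t,z)+\text{H\"older continuous terms},
\end{equation*}
where the $Y_j$ are independent Gaussian boundary layers which oscillate with size one on every scale. These oscillations cannot be cancelled by the other terms in the adjoint equation, so their coefficients must vanish. This is a boundary version of the roughness arguments in~\cite{HM11,HP}. It shows that the trace of $\varphi$ is constant on a disc.

The Cauchy data on this disc do not suffice for a Carleman argument, since the hydrostatic pressure is an unknown source in the whole water column. The key step is a second use of the boundary layers, two orders deeper in the expansion of $\varphi$, which shows that this source vanishes. Two Carleman estimates then carry the information down the column and across the layer. The second one couples a parabolic and an elliptic estimate, as Fabre and Lebeau~\cite{FL} did for the Stokes system.

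Unique continuation gives density of the range of the Malliavin derivative. We convert it into a coupling by the compactness method of Kuksin, Nersesyan, and Shirikyan~\cite{KNS}, whose Gaussian versions appear in~\cite{LLLp,LLL}. This requires moments of the logarithm of the Lipschitz constant of the flow. We obtain them from Borell's inequality, used in the spirit of~\cite{CLL}, and from an $\rL^p$ estimate with $p$ close to $2$. The singular term $w(v)\dz Z$ is handled throughout by the weighted derivative introduced in~\cite{Z}.

Section~\ref{sec-setting} contains the setting, the main theorem, and the examples. Section~\ref{sec-linear} treats the stochastic convolution and the linearized equations, and Section~\ref{sec-energy} the global estimates. Unique continuation is proved in Section~\ref{sec-uc}, and the main theorem in Section~\ref{sec-proof}.

\section{Setting and main result}\label{sec-setting}

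Let $h>0$ and $\Omega=\T^2\times(-h,0)$, where $\T^2=(\R/\mathbb Z)^2$, and denote points by $(x,z)$. The index $\rH$ refers to the variable $x$. We consider
\begin{equation}\label{eq-pe}
\left\{
\begin{aligned}
&\dt V-\Delta V+V\cdot\nH V+W\dz V+\nH\mathsf p=0,\quad \dz\mathsf p=0,\quad\divH V+\dz W=0,\\
&W|_{z=-h,0}=0,\quad\dz V|_{z=-h}=0,\quad\dz V|_{z=0}=\sum_{j=1}^Ng_j(a_j+\dot\beta_j),\quad V(0)=V_0.
\end{aligned}
\right.
\end{equation}
Here the $\beta_j$ are independent Brownian motions, $a_j\in\R$, and the $g_j\in\rC^\infty(\T^2)^2$ have mean zero. The last condition is necessary for stationarity, since otherwise the total momentum has a Brownian component. A rescaling of time reduces any viscosity to one.

We write $\overline f$ for the vertical average and $\|\cdot\|_p$ for the $\rL^p$ norm on $\Omega$, or on $\T^2$ for functions of $x$. We abbreviate $|f|_s=\|f\|_{\rL^2_z\rH^s_\rH}$ and define
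\begin{equation*}
\rX^s=\Big\{u\in(\rL^2_z\rH^s_\rH)^2:\ \divH\overline u=0,\ \int_\Omega u=0\Big\}
\ \text{ and }\
\sE^s(I)=\{u\in\rC(I,\rX^s):|\nabla u|_s\in\rL^2(I)\}.
\end{equation*}
Let $P$ be the orthogonal projection onto $\rX^0$. For every $f$, the field $(I-P)f$ is curl free and independent of $z$. The operator $A$ is the negative Neumann Laplacian on $\rX^0$. It is positive and commutes with horizontal derivatives. We set
\begin{equation*}
w(u)=\int_z^0\divH u\d z'\ \text{ and }\ B(u,u')=u\cdot\nH u'+w(u)\dz u'.
\end{equation*}

Let $\sW_T$ be the closure of the smooth paths $\omega\colon[0,T]\to\R^N$ with $\omega(0)=0$ in the H\"older seminorm $\|\omega\|$ of exponent $9/20$. We put $\sW=\sW_1$ and denote by $\ell$ the law of $(a_jt+\beta_j(t))_j$ on $\sW$. It has full support, and its Cameron--Martin space $\sH$ carries the norm $\|\dot k\|_{\rL^2}\ge\|k\|$. With the Helmholtz projection $P_\rH$ on $\T^2$, we define
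\begin{equation*}
K_s(z)=\frac1{\sqrt{\pi s}}\sum_{n\in\mathbb Z}e^{-(z-2nh)^2/(4s)}
\ \text{ and }\
\Phi_j(s)=\Big(K_s-\frac1h(I-P_\rH)\Big)e^{s\DH}g_j.
\end{equation*}
As in~\cite{Z}, the linear response to the wind is $\sum_j\int_0^t\Phi_j(t-r)\d\omega_j(r)$. Integration by parts gives it the pathwise meaning
\begin{equation}\label{eq-Z}
Z[\omega](t)=\sum_j\Big(\Phi_j(t)\omega_j(t)-\int_0^t\Phi_j'(s)\big(\omega_j(t)-\omega_j(t-s)\big)\d s\Big).
\end{equation}
Following the Da Prato--Debussche method~\cite{DPD}, we call $V=v+Z[\omega]$ a solution on $[0,T]$ if $v\in\sE^3(0,T)$ and
\begin{equation}\label{eq-v}
\dt v+Av+PB(V,V)=0,\quad v(0)=V_0.
\end{equation}
Proposition~\ref{prop-global} gives a unique global solution for $V_0\in\rX^3$. For $a_j=0$, it is the solution of~\cite{Z}.

To state the condition on the profiles, we define, for $\phi\in\rC^\infty(\T^2)^2$,
\begin{equation*}
E(\phi)=\nH\phi+(\nH\phi)^\top\ \text{ and }\ \sD_j\phi=E(\phi)g_j.
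\end{equation*}
Let $\sN$ consist of all smooth $\phi$ such that $\int_{\T^2}g_i\cdot\sD_{j_1}\cdots\sD_{j_n}\phi\d x=0$ for all $n\ge0$ and all indices. This space is invariant under each $\sD_j$.

\begin{defn}
The profiles are \emph{generating} if there is an open disc $\sO\subset\T^2$ such that
\begin{enumerate}
\item[(G1)] every $\phi\in\sN$ is constant on $\sO$,
\item[(G2)] the vectors $\nH\divH g_j(x)$ span $\R^2$ at some point $x\in\sO$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm-main}
Let $g_1,\dots,g_N$ be generating and let $a_1,\dots,a_N\in\R$. Then \eqref{eq-pe} defines a Feller process on $\rX^3$ with exactly one invariant probability measure $\mu$. For every $q\ge1$, there is $C_q$ such that
\begin{equation*}
\Big|\EE f(V(t))-\int f\d\mu\Big|\le C_q(1+\|V_0\|_2)\,t^{-q}
\end{equation*}
for all $t\ge1$, all $V_0\in\rX^3$, and all $f$ with $|f|\le1$ and $|f(u)-f(u')|\le\|u-u'\|_2$. Moreover, the image of $\mu$ under any bounded linear surjection $\rX^0\to\R^n$ is absolutely continuous.
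\end{thm}

A family remains generating if its members are multiplied by nonzero constants or if profiles are added. In particular, any smooth steady wind of mean zero is admissible, provided that its amplitude fluctuates, however weakly.

\begin{prop}\label{prop-examples}
Every nonempty open set $U\subset\T^2$ supports five generating profiles. The eight profiles $e_i\cos2\pi x_l$ and $e_i\sin2\pi x_l$, with $i,l\in\{1,2\}$, are also generating.
\end{prop}

\begin{proof}
Choose a disc $\sO$ with closure in $U$ and coordinates centred in it. Let $\chi$ be smooth, radial, positive in $\sO$, and zero elsewhere. Put $g_5=x_2\chi e_1$, and choose $g_1,\dots,g_4$ with support in $U$ and mean zero such that
\begin{equation*}
g_1=e_1,\quad g_2=e_2,\quad g_3=x_1e_2,\quad g_4=(x_1^3+x_1x_2)e_1\quad\text{on }\sO.
\end{equation*}
The first component of $E(\phi)fe_1$ is $2f\partial_1\phi_1$. For $\phi\in\sN$, it follows that $\int x_2\chi f\partial_1\phi_1=0$ whenever $f\partial_1$ belongs to the Lie algebra generated by $\partial_1$ and $(x_1^3+x_1x_2)\partial_1$. We write its bracket as $[f,k]=f\partial_1k-k\partial_1f$. Two brackets with $1$ give $x_1$, and $[x_1,x_1^3+x_1x_2]=2x_1^3$. Thus $x_1^3$, $x_1x_2$, and $x_1^2$ occur. The identities
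\begin{equation*}
[x_1^2,x_1^n]=(n-2)x_1^{n+1}\ \text{ and }\ [x_1x_2,x_1^nx_2^l]=(n-1)x_1^nx_2^{l+1},
\end{equation*}
together with further brackets with $1$, produce all polynomials. Hence $\partial_1\phi_1=0$ on $\sO$ for every $\phi\in\sN$.

We apply this to $E(\phi)fe_2=f(E_{12},E_{22})$ with $f=1$ and $f=x_1$. Then $\partial_1(fE_{12})=0$ for both choices, so $E_{12}=0$ on $\sO$ for every $\phi\in\sN$. Applying the latter fact to the same two fields gives $\partial_1(fE_{22})=0$, and thus $E_{22}=0$. Therefore $\phi=c+b(-x_2,x_1)$ on $\sO$, and $0=\int g_5\cdot\phi=-b\int x_2^2\chi$ proves (G1). If (G2) failed, then $\divH g_5$ would be constant on the level curves of $\divH g_4=3x_1^2+x_2$ in $\sO$. All of them reach $\partial\sO$, so $x_2\partial_1\chi$ would vanish identically, which is false.

For the Fourier modes, the adjoint of $\phi\mapsto E(\phi)fe_1$ sends $ke_1$ to $-2\partial_1(fk)e_1$. By induction, $\phi_1$ is orthogonal to $e^{2\pi in\cdot x}$ whenever $n_1\ne0$. Thus $\partial_1\phi_1=0$ for $\phi\in\sN$, and likewise $\partial_2\phi_2=0$. As above, $\partial_1(fE_{12})=0$ for $f=\cos2\pi x_1$ and $f=\sin2\pi x_1$. Hence $E(\phi)=0$ and $\phi$ is constant. Condition (G2) holds at $x=0$.
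\end{proof}

\section{The boundary forcing and the linearized equations}\label{sec-linear}

We fix $\gamma=1/10$. A function is called \emph{parabolically H\"older} if it is of class $\rC^{1/4}$ in $t$ and $\rC^{1/2}$ in $z$ up to the boundary, together with all its horizontal derivatives. Let $K^0_s(z)=(\pi s)^{-1/2}e^{-z^2/(4s)}$, and let $Y_j(t,z)=\int_0^tK^0_{t-r}(z)\d\omega_j(r)$, understood as in \eqref{eq-Z}.

\begin{lem}\label{lem-Z}
Let $\omega\in\sW_T$ and $Z=Z[\omega]$. For every $m$, it holds that
\begin{equation}\label{eq-Zbound}
|Y_j(t,z)|+\|Z(t,\cdot,z)\|_{\rC^m}+\|z\dz Z(t,\cdot,z)\|_{\rC^m}\le C\|\omega\||z|^{-\gamma}
\ \text{ and }\
\|Z\|_{\rC^{1/5}([0,T],\rX^m)}\le C\|\omega\|.
\end{equation}
Moreover, $Z-\sum_jg_jY_j$ is parabolically H\"older.
\end{lem}

\begin{proof}
Summing the Gaussians gives, for $i\le1$ and $l\le2$, that
\begin{equation*}
\|(z\dz)^i\Phi_j^{(l)}(s,\cdot,z)\|_{\rC^m}\le Cs^{-1/2-l}e^{-z^2/(8s)}+C
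\ \text{ and }\
|\Phi_j^{(l)}(s)|_m\le Cs^{-1/4-l}.
\end{equation*}
The first bound in \eqref{eq-Zbound} follows from \eqref{eq-Z} and $\int_0^\infty s^{-21/20}e^{-z^2/(8s)}\d s=C|z|^{-\gamma}$. The increment $Z(t+\tau)-Z(t)$ is the sum of the integral over $(t,t+\tau)$ and of the expression \eqref{eq-Z} with kernel $\Phi_j(\cdot+\tau)-\Phi_j$. Both are bounded in $\rX^m$ by $C\|\omega\|\int_0^\infty s^{-4/5}\min\{1,\tau/s\}\d s=C\|\omega\|\tau^{1/5}$.

Finally, $\Psi_j=\Phi_j-K^0g_j$ is the sum of a kernel which is smooth up to $s=0$ and of $K^0_s(e^{s\DH}g_j-g_j)$. Hence $\Psi_j'(s)$ has norm at most $Cs^{-3/4}$ in $\rC_z^{1/2}\rC^m_\rH$. The last assertion follows from
\begin{equation*}
Z(t)-\sum_jg_jY_j(t)=\sum_j\Big(\Psi_j(0)\omega_j(t)+\int_0^t\Psi_j'(s)\omega_j(t-s)\d s\Big).\qedhere
\end{equation*}
\end{proof}

For $k\in\sH$, the function $Z[k]$ is the variational solution of $\dt Z+AZ=\mathcal B\dot k$, where
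\begin{equation*}
\langle\mathcal By,\varphi\rangle=\sum_jy_j\int_{\T^2}g_j\cdot\varphi(\cdot,0)\d x.
\end{equation*}
It therefore belongs to every $\sE^m$. As in~\cite{Z}, we write
\begin{equation}\label{eq-hardy}
w(u)\dz Z=(\divH\mathcal Mu)\,|z|\dz Z,\quad\text{where }\mathcal Mu=\frac1{|z|}\int_z^0u\d z'.
\end{equation}
For $u\in\rX^s$, the Poincar\'e inequality and one-dimensional interpolation give
\begin{equation}\label{eq-interp}
|u|_{s+1}+\|w(u)\|_{\rL^\infty_z\rH^s_\rH}\le C|\nabla u|_s
\ \text{ and }\
\|u\|_{\rL^\infty_z\rH^s_\rH}^2\le C|u|_s|\nabla u|_s.
\end{equation}
Let $m\ge2$ and $|s|\le m$. Since $\rH^m(\T^2)$ multiplies $\rH^s(\T^2)$ and $\|\mathcal Mf(\cdot,z)\|_{\rH^s}\le|z|^{-1/2}|f|_s$, we obtain
\begin{equation}\label{eq-tri}
\begin{aligned}
|B(v,u)|_s+|B(u,v)|_s&\le C|\nabla v|_m|\nabla u|_s,\qquad |B(Z,Z)|_s\le C\|\omega\|^2,\\
|\langle B(Z,u),\varphi\rangle|+|\langle B(u,Z),\varphi\rangle|&\le C\|\omega\||\nabla u|_s|\varphi|_{-s}^{1/2}|\nabla\varphi|_{-s}^{1/2}.
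\end{aligned}
\end{equation}
In the second line, the products are estimated in $\rL^1_z\rH^s_\rH$. Incompressibility gives $\langle B(v+Z,u),u\rangle=0$.

\begin{lem}[Linear theory]\label{lem-linear}
Let $m\ge2$ and $0\le s\le m$. Let $V=v+Z[\omega]$ and $V'=v'+Z[\omega']$ with $v,v'\in\sE^m(0,T)$. The problem
\begin{equation}\label{eq-lin}
\dt\delta+A\delta+P\big(B(V',\delta)+B(\delta,V)\big)=f,\quad\delta(0)=\delta_0\in\rX^s,
\end{equation}
has a unique solution in $\sE^s(0,T)$ for every $f\in\rL^1(0,T,\rX^s)+\rL^2(0,T,A^{1/2}\rX^s)$. The solution operator depends continuously, in operator norm, on $(v,v',\omega,\omega')$. The backward adjoint problem is also well posed in $\sE^s(0,T)$. For $s=0$ and $f=0$, the map $\delta_0\mapsto\delta(T)$ is compact.
\end{lem}

\begin{proof}
By \eqref{eq-tri}, the energy estimate in $\rX^s$ holds with the integrable Gronwall coefficient
\begin{equation*}
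C(1+\|\omega\|^4+\|\omega'\|^4+|\nabla v|_m^2+|\nabla v'|_m^2).
\end{equation*}
The same is true for the adjoint problem, by \eqref{eq-tri} with $-s$ in place of $s$. The Galerkin method gives existence and uniqueness. A change of the coefficients produces a force which is small by \eqref{eq-tri}, and this proves continuity. For bounded data, the Aubin--Lions lemma gives a subsequence of solutions converging in $\rX^0$ at some time. It then converges at time $T$.
\end{proof}

\begin{lem}[Local solutions]\label{lem-local}
Let $m\ge3$ and $V_0\in\rX^m$. Then \eqref{eq-v} has a unique local solution in $\sE^m$, which can be continued as long as $\int|\nabla v|_m^2\d t$ is finite. On compact intervals of existence, it depends smoothly on $(V_0,\omega)$. Away from $t=0$, it belongs to $\rH^1_t\rX^{m-1}\cap\rL^2_t\rH^2_z\rH^{m-1}_\rH$ and satisfies the homogeneous Neumann conditions.
\end{lem}

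\begin{proof}
We invert the part of \eqref{eq-v} which is linear in $v$ by Lemma~\ref{lem-linear}. By \eqref{eq-tri}, the norm of $B(v,v)$ in $\rL^1_t\rX^m$ is at most $C\int|\nabla v|_m^2\d t$. For the solution of the linear problem this integral is small on short intervals, so the contraction principle applies. The same bound gives the continuation criterion. Restarting is legitimate because
\begin{equation}\label{eq-restart}
V(t_1+t)-Z[\omega(t_1+\cdot)-\omega(t_1)](t)=v(t_1+t)+e^{-tA}Z(t_1).
\end{equation}
Uniqueness follows from Lemma~\ref{lem-linear}. So does smooth dependence, by the implicit function theorem. Finally, \eqref{eq-Zbound}--\eqref{eq-interp} give
\begin{equation}\label{eq-Bstrong}
|B(V,V)|_{m-1}\le C|v|_m|\nabla v|_{m-1}+C\|\omega\||\nabla v|_m+C\|\omega\|^2,
\end{equation}
and maximal $\rL^2$ regularity yields the last assertion.
\end{proof}

\section{Global a priori estimates}\label{sec-energy}

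For a small $\eta_0\in(0,1)$, fixed in the next proof, we measure a path $\omega\in\sW$ by
\begin{equation*}
r(\omega)=\inf\big\{\|\dot k\|_{\rL^2}+\|\omega-k\|:\ k\in\sH,\ \|\omega-k\|<\eta_0\big\}.
\end{equation*}
Then $r(\omega)\ge\|\omega\|$, with equality if $\|\omega\|<\eta_0$.

\begin{prop}[Energy]\label{prop-energy}
There are $c,C>0$ such that $\int e^{cr^2}\d\ell<\infty$ and every solution satisfies
\begin{equation}\label{eq-energy}
\|V(t)\|_2\le e^{-ct}\|V_0\|_2+Cr(\omega),\quad t\le1.
\end{equation}
\end{prop}

\begin{proof}
Let $\eta=\|\omega-k\|<\eta_0$ and $u=V-Z[\omega-k]=v+Z[k]$. Then $\dt u+Au+PB(V,V)=\mathcal B\dot k$, and \eqref{eq-tri} gives
\begin{equation*}
\tfrac12\dt\|u\|_2^2+\|\nabla u\|_2^2\le C(|\dot k|+\eta^2)\|\nabla u\|_2+C\eta\|\nabla u\|_2^2.
\end{equation*}
For small $\eta_0$, the last term is absorbed, and \eqref{eq-energy} follows. Borell's inequality~\cite{B} states that a set of positive Gaussian measure, enlarged by the Cameron--Martin ball of radius $s$, has a complement of measure at most $Ce^{-s^2/4}$. We apply it to $\{\|\omega\|<\eta_0\}$.
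\end{proof}

Since $r$ has Gaussian tails, a bound of the form $\exp(C\rho\log\rho)$ with $\rho\sim r$ has all moments. The next proposition gives such a bound. The small factor $p-2$ in front of the pressure is classical for the Navier--Stokes equations~\cite{BdV}. In the hydrostatic case it requires a separate argument. The passage from $\rL^p$ to $\dz v$ follows~\cite{CT,KZ}.

\begin{prop}\label{prop-apriori}
Let $m\ge3$ and $T\le2$, and let $v$ solve \eqref{eq-v} in $\sE^m(0,t)$ for every $t<T$. Let $\rho\ge2$ and $t_1\in(0,T)$ satisfy
\begin{equation*}
\|\omega\|+\sup_{t<T}\|v(t)\|_2\le\rho\ \text{ and }\ \|v(t_1)\|_{\rH^1}\le\rho^4.
\end{equation*}
Put $\zeta=\dz v$ and $\Gamma=\rho^4+\|v\|_4^8+\|\zeta\|_2^2\|\zeta\|_{\rH^1}^2$. Then it holds that
\begin{align}
\int_{t_1}^T\Gamma\d t&\le\exp(C\rho\log\rho),\label{eq-Gamma}\\
|\langle B(\delta,V),\delta\rangle|&\le\tfrac12\|\nabla\delta\|_2^2+C\Gamma\|\delta\|_2^2\quad\text{for }\delta\in\rX^0\cap\rH^1,\label{eq-rel}\\
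\dt|v|_n^2+|\nabla v|_n^2&\le C_n(\Gamma+|\nabla v|_{n-1}^2)(1+|v|_n^2)\quad\text{for }1\le n\le m,\label{eq-high}
\end{align}
where in \eqref{eq-high} we use the equivalent norm $|v|_n^2=\sum_{|\alpha|\le n}\|\partial_x^\alpha v\|_2^2$.
\end{prop}

\begin{proof}
We prove an $\rL^p$ inequality, use it for $p$ close to $2$ and for $p=4$, and then estimate derivatives. All tests are justified by Lemma~\ref{lem-local}. By \eqref{eq-tri}, we first have
\begin{equation}\label{eq-basic}
\dt\|v\|_2^2+\|\nabla v\|_2^2\le C\rho^4(1+\|v\|_2^2),\ \text{ and hence }\ \int_0^T\|v\|_{\rH^1}^2\d t\le C\rho^6.
\end{equation}

\begin{step}[The $\rL^p$ inequality]
Let $p=2+\eps$ with $0<\eps\le2$, and define
\begin{equation*}
y=\|v\|_p^p,\quad D^2=\int_\Omega|v|^\eps|\nabla v|^2,\quad F^2=\overline{|v|^2}\ \text{ and }\ G^2=\overline{|v|^\eps|\nH v|^2}.
\end{equation*}
We claim, with constants independent of $\eps$, that
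\begin{equation}\label{eq-Lp}
\tfrac1p\dot y+\tfrac12D^2\le C\eps D\|F\|_{p+2}^{(p+2)/2}+\rho^C(1+y).
\end{equation}
We test $\dt v-\Delta v+B(V,v)+B(v,Z)+B(Z,Z)+\nH\mathsf p=0$ with $|v|^\eps v$. The term $B(V,v)$ cancels. The quantity $M=\sup_z\|v(\cdot,z)\|_{\rL^p(\T^2)}$ also bounds the horizontal $\rL^p$ norms of $\mathcal Mv$, and $M^p\le Cy^{1/2}(y^{1/2}+D)$. By \eqref{eq-hardy} and a horizontal integration by parts, the next two terms contribute at most $C\rho^2(1+M^p+M^{p/2}D)$.

The pressure satisfies $-\DH\mathsf p=\divH\divH\overline{V\otimes V}$. We write $\mathsf p=\mathsf p_1+\mathsf p_2$, where $\mathsf p_1$ comes from $\overline{v\otimes v}$. Jensen's inequality gives $\overline{|v|^\eps}\le F^\eps$ and $\|F\|_p^p\le Cy$, and the Calder\'on--Zygmund inequality gives $\|\mathsf p_2\|_p\le C\rho^2(1+\|F\|_p)$. After integration by parts, $\mathsf p_2$ contributes at most
\begin{equation*}
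CD\|\mathsf p_2\|_p\|F\|_p^{\eps/2}\le C\rho^2D(1+y)^{1/2}.
\end{equation*}
In the same way, $\mathsf p_1$ contributes at most $CD\|F\|_{p+2}^{(p+2)/2}$. By Young's inequality, this proves \eqref{eq-Lp} for $\eps\ge1$.

For $\eps<1$, we use $\divH\overline v=0$ to write
\begin{equation}\label{eq-split}
\int_{\T^2}\nH\mathsf p_1\cdot\overline{|v|^\eps v}
=\int_{\T^2}\nH\mathsf p_1\cdot\overline{(|v|^\eps-F^\eps)v}-\int_{\T^2}\mathsf p_1\,\overline v\cdot\nH F^\eps.
\end{equation}
At zeros of $F$, this is justified by regularizing $F^\eps$. The inequality $\vartheta|\vartheta^\eps-1|\le\eps(1+\vartheta^2)$ with $\vartheta=|v|/F$ bounds the average in the first term on the right by $2\eps F^{1+\eps}$. Cauchy--Schwarz gives
\begin{equation}\label{eq-FG}
\overline{|v||\nH v|}\le F^{1-\eps/2}G,\ \text{ and hence }\ |\nH F|\le F^{-\eps/2}G.
\end{equation}
This also holds for $1\le\eps\le2$. With $s=4+\eps$, we obtain
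\begin{equation*}
\|\nH\mathsf p_1\|_{s/3}\le C\|F\|_s^{1-\eps/2}D,\quad\|\mathsf p_1\|_{s/2}\le C\|F\|_s^2\ \text{ and }\ |\overline v\cdot\nH F^\eps|\le\eps F^{\eps/2}G.
\end{equation*}
By H\"older's inequality, both terms in \eqref{eq-split} are at most $C\eps D\|F\|_s^{s/2}$, which proves the claim.
\end{step}

\begin{step}[A subcritical bound]
The embedding $\mathrm W^{1,1}(\T^2)\subset\rL^2(\T^2)$ and \eqref{eq-FG} give
\begin{equation*}
\|F^{(p+2)/2}\|_2\le C\|F\|_2(y^{1/2}+D)\le C\rho(y^{1/2}+D).
\end{equation*}
For $\eps=\eps_0:=c/\rho$ with $c$ small, \eqref{eq-Lp} thus becomes $\dot y+\frac12D^2\le\rho^C(1+y)$. Nash's inequality for $|v|^{p/2}$ gives, for $p\le4$ and $0<\eta<1$, that
\begin{equation}\label{eq-nash}
y\le\eta(D^2+y)+C\eta^{-3/2}\rho^p.
\end{equation}
Taking for $\eta$ a negative power of $\rho$, we find $\dot y\le\rho^C$. Therefore $\|v\|_{2+\eps_0}\le\rho^C$ on $[t_1,T)$.
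\end{step}

\begin{step}[The $\rL^4$ estimate]
Now let $p=4$ and $q=2+\eps_0$. The Gagliardo--Nirenberg inequality, whose constant is uniform for $2\le q\le3$, gives
\begin{equation*}
\|F\|_6^3\le C\|F^2\|_{q/2}^{q/4}\|F^2\|_{\rH^1}^{3/2-q/4}\le\rho^C(y^{1/2}+D)^{1-\eps_0/4}.
\end{equation*}
By Young's inequality, \eqref{eq-Lp} yields $\dot y+\frac12D^2\le\rho^{C/\eps_0}(1+y)$. Using \eqref{eq-nash} again, we conclude that
\begin{equation}\label{eq-L4}
\sup_{t_1\le t<T}\|v\|_4^4+\int_{t_1}^TD^2\d t\le\rho^{C/\eps_0}\le\exp(C\rho\log\rho).
\end{equation}
\end{step}

\begin{step}[The vertical derivative]
Testing with $-\dz^2v$ removes the pressure. The term $B(v,v)$ contributes $\int(\zeta\cdot\nH v-\zeta\divH v)\cdot\zeta$. After horizontal integration by parts, this is at most $CD\|\nH\zeta\|_2$, with $D$ as in Step~3. By \eqref{eq-Zbound}--\eqref{eq-interp}, the terms containing $Z$ have squared $\rL^2$ norm at most $C\rho^4+C\rho^2\|v\|_{\rH^1}(\|v\|_{\rH^1}+\|\nabla\zeta\|_2)$. Hence
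\begin{equation*}
\dt\|\zeta\|_2^2+\|\nabla\zeta\|_2^2\le CD^2+C\rho^4(1+\|v\|_{\rH^1}^2).
\end{equation*}
Integration, \eqref{eq-basic}, and \eqref{eq-L4} prove \eqref{eq-Gamma}.
\end{step}

\begin{step}[Differences and horizontal derivatives]
We integrate by parts in the horizontal part of $B(\delta,v)$ and use Ladyzhenskaya's inequalities. This gives
\begin{equation}\label{eq-rel2}
|\langle B(\delta,v),\delta\rangle|\le C\|v\|_4\|\delta\|_2^{1/4}\|\nabla\delta\|_2^{7/4}+C\|\zeta\|_2^{1/2}\|\zeta\|_{\rH^1}^{1/2}\|\delta\|_2^{1/2}\|\nabla\delta\|_2^{3/2}.
\end{equation}
Together with \eqref{eq-tri}, it implies \eqref{eq-rel}. For \eqref{eq-high}, we apply $\partial_x^\alpha$ with $|\alpha|\le n$ and test with $\partial_x^\alpha v$. The terms containing $Z$ are covered by \eqref{eq-tri}. Among the terms $B(\partial_x^\beta v,\partial_x^{\alpha-\beta}v)$, the one with $\beta=0$ cancels and the one with $\beta=\alpha$ is covered by \eqref{eq-rel2}. In the others, both factors carry at most $n-1$ derivatives. We place $\partial_x^\beta v$ in $\rL^\infty_z\rL^2_\rH$ and $w(\partial_x^\beta v)$ in $\rL^\infty_z\rL^4_\rH$. The embedding $\rH^{1/2}(\T^2)\subset\rL^4(\T^2)$ then bounds these terms by
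\begin{equation*}
C|\nabla v|_{n-1}|v|_{n+1/2}^2\le C|\nabla v|_{n-1}|v|_n|\nabla v|_n.\qedhere
\end{equation*}
\end{step}
\end{proof}

We write $S(V_0,\omega)=V(1)$ for $\omega\in\sW$.

\begin{prop}[Global solutions]\label{prop-global}
For $V_0\in\rX^3$, the solution is global, and $v\in\sE^m(t_0,T)$ for all $m$ and $0<t_0<T$. Moreover, the following assertions hold.
\begin{enumerate}
\item For $R>0$, the closure $\sK_R$ of $\{S(V_0,\omega):\|V_0\|_2\le R,\ \|\omega\|\le R\}$ in $\rX^3$ is compact.
\item There is a function $L(\rho)=\exp(C\rho\log\rho)$ such that, for $V_1=S(V_0,\omega_1)$ and all $V_1'\in\rX^3$,
\begin{equation}\label{eq-lip}
\|S(V_1',\omega_2)-S(V_1,\omega_2)\|_2\le\exp\big(L(2+\|V_0\|_2+r(\omega_1)+r(\omega_2))\big)\|V_1'-V_1\|_2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $V_0\in\rX^m$ with $m\ge3$. By \eqref{eq-energy}, Proposition~\ref{prop-apriori} applies on the maximal interval of existence in $[0,2]$, with some finite $\rho$. Induction on $n$ in \eqref{eq-high} bounds $\int|\nabla v|_m^2\d t$, so the solution is global. Since $V(t)\in\rX^{m+1}$ for almost every $t$, restarting gives the horizontal smoothness.

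On $[0,2]$, let $\omega$ be the concatenation of $\omega_1$ and $\omega_2$. By \eqref{eq-energy} and \eqref{eq-basic}, we may take for $\rho$ a fixed multiple of $2+\|V_0\|_2+r(\omega_1)+r(\omega_2)$, and we may take $t_1<1/4$. The difference $\delta$ of the two solutions in (ii) solves \eqref{eq-lin} with $f=0$. Thus \eqref{eq-rel} and \eqref{eq-Gamma} give \eqref{eq-lip}.

For (i), we use the Gronwall bound from \eqref{eq-basic} in place of \eqref{eq-energy}, so that $\rho$ depends only on $R$. The uniform Gronwall lemma and \eqref{eq-high} bound $v$ in $\sE^5(1/2,1)$. By \eqref{eq-Bstrong} and maximal regularity, $v(1)$ is bounded in $\rH^1_z\rH^4_\rH$. The functions $Z(1)$ form a relatively compact subset of $\rX^3$ by \eqref{eq-Zbound}.
\end{proof}

By \eqref{eq-restart} and Lemma~\ref{lem-local}, the solutions form a Feller process on $\rX^3$. We denote its semigroup by $\sP_t$.

\section{Unique continuation from the surface}\label{sec-uc}

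Given two solutions $V,V'$ on $[0,1]$, we write the value at time $1$ of the solution of \eqref{eq-lin} with $f=\mathcal B\dot k$ as
\begin{equation*}
\delta(1)=\mathcal J_{V,V'}\delta_0+\mathcal A_{V,V'}k,\quad\delta_0\in\rX^0,\ k\in\sH.
\end{equation*}
Thus $\mathcal A_{V,V}$ is the derivative of $S$ in the Cameron--Martin directions.

\begin{thm}\label{thm-dense}
Let the profiles be generating. There is a Borel set $\sW_0\subset\sW$ with $\ell(\sW_0)=1$ such that, for all $\omega\in\sW_0$ and all $V_0\in\rX^3$, the range of $\mathcal A_{V,V}$ is dense in $\rX^0$.
\end{thm}

We need two lemmas. The first contains the only probabilistic input. Its coefficients may depend on the whole path.

\begin{lem}\label{lem-rough}
Let $t_0\in(0,1)$ and $0\ne b\in\rC_c^\infty((1,2),\mathbb C)$. Put
\begin{equation*}
\check b(s)=\int b(\xi)e^{i\xi s}\d\xi\ \text{ and }\ \Xi_j[b](\eps)=\frac1\eps\int_0^1\check b\Big(\frac{r-t_0}{\eps^2}\Big)\d\omega_j(r).
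\end{equation*}
For almost every $\omega$, the only $c\in\mathbb C^N$ with $\sum_jc_j\Xi_j[b](\eps)=O(\eps^{2/5})$ as $\eps\to0$ is $c=0$.
\end{lem}

\begin{proof}
Since $\ell$ is equivalent to Wiener measure, we may assume $a_j=0$. By scaling, the matrices $M_n=(\Xi_j[b](2^{-n-l}))_{l,j\le N}$ converge in law to the matrix with entries $2^l\int_\R\check b(4^ls)\d\tilde\beta_j(s)$, where the $\tilde\beta_j$ are independent two-sided Brownian motions. The functions $\check b(4^l\cdot)$ and their conjugates have disjoint Fourier supports. The limit therefore has a density on $\mathbb C^{N\times N}$ and is almost surely invertible. Hence $2^{-n/5}\|M_n^{-1}\|\to0$ in probability, and almost surely along a subsequence. The hypothesis gives $|c|\le C2^{-2n/5}\|M_n^{-1}\|$.
\end{proof}

The second lemma is the classical Carleman estimate with two parameters~\cite{FI,Y}. We recall the proof because the uniformity in $\lambda$ matters.

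\begin{lem}\label{lem-carleman}
Let $I$ be a compact interval and $\Sigma$ a compact subset of $\R^3$ or of a flat three-torus. Let $\psi_0$ be smooth with $\nabla\psi_0\ne0$ on $\Sigma$. Put $\psi=\psi_0-\varkappa(t-t_0)^2$ and $\Lambda=\tau e^{\lambda\psi}$. For $\lambda\ge\lambda_0$ and $\tau\ge\tau_0(\lambda)$, every $u\in\rH^1_t\rL^2\cap\rL^2_t\rH^2$ with compact support in $\operatorname{int}(I)\times\Sigma$ satisfies
\begin{gather}
\sI(u):=\iint\big(\Lambda^{-1}|\nabla^2u|^2+\lambda^2\Lambda|\nabla u|^2+\lambda^4\Lambda^3|u|^2\big)e^{2\Lambda}\le C\iint|\dt u+\Delta u|^2e^{2\Lambda},\label{eq-carl}\\
\iint\sup_z\big((|u|^2+|\nabla u|^2)e^{2\Lambda}\big)\d x\d t\le C\lambda^{-1}\sI(u),\label{eq-sup}
\end{gather}
with $C$ independent of $\lambda$ and $\tau$.
\end{lem}

\begin{proof}
Let $f=e^\Lambda u$, $T_1f=\Delta f+|\nabla\Lambda|^2f$, and $T_2f=\dt f-2\nabla\Lambda\cdot\nabla f-2f\Delta\Lambda$. Then $T_1f+T_2f=e^\Lambda(\dt+\Delta)u+(\dt\Lambda-\Delta\Lambda)f$. Up to an error bounded by $C_\lambda\iint\Lambda^2|f|^2$, integration by parts gives
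\begin{equation*}
\langle T_1f,T_2f\rangle=\iint2\nabla^2\Lambda(\nabla f,\nabla f)+\Delta\Lambda|\nabla f|^2+\big(2\nabla^2\Lambda(\nabla\Lambda,\nabla\Lambda)-|\nabla\Lambda|^2\Delta\Lambda\big)|f|^2.
\end{equation*}
Since $\nabla^2\Lambda=\lambda^2\Lambda\nabla\psi\otimes\nabla\psi+O(\lambda\Lambda)$, this dominates $c\iint\lambda^2\Lambda|\nabla f|^2+\lambda^4\Lambda^3|f|^2$. The resulting bound on $T_1f$ controls $\Delta(\Lambda^{-1/2}f)$, and hence the second derivatives. For \eqref{eq-sup}, apply $\sup_z|k|^2\le C\int(|k|^2+|k||\dz k|)\d z$ to $k=e^\Lambda u$ and $k=e^\Lambda\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dense}]
There are six steps. The first two prepare the adjoint equation and the test functions. The next two determine the trace and the pressure on a disc, and the last two propagate this information.

\begin{step}[The adjoint equation]
Let $\varphi_1\in\rX^0$ be orthogonal to the range of $\mathcal A_{V,V}$, and let $\varphi\in\sE^0(0,1)$ solve the adjoint problem with $\varphi(1)=\varphi_1$. We show that $\varphi=0$. Writing $\varphi^0=\varphi|_{z=0}$, duality gives
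\begin{equation}\label{eq-obs}
\int_{\T^2}g_j\cdot\varphi^0(t)\d x=0\quad\text{for all $j$ and almost all $t$}.
\end{equation}
By Lemma~\ref{lem-linear} and restarting, $\varphi\in\sE^m(I)$ for every $m$ and every compact interval $I\subset(0,1)$. Integration by parts gives $\langle B(V,\delta)+B(\delta,V),\varphi\rangle=-\langle\delta,\sT\varphi\rangle$, where
\begin{equation*}
\sT\varphi=\sT_1\varphi+\nH\int_z^0V\cdot\dz\varphi\d z'\ \text{ and }\ \sT_1\varphi=E(\varphi)V+W\dz\varphi.
\end{equation*}
Thus, with the curl-free field $\Pi_0(t,x)=(I-P)\sT\varphi$, it holds that
\begin{equation}\label{eq-adj}
\dt\varphi+\Delta\varphi+\sT\varphi=\Pi_0\ \text{ and }\ \dz\varphi|_{z=-h,0}=0.
\end{equation}

For $m\ge2$, we have $|\sT\varphi|_m\le C|V|_{m+1}|\nabla\varphi|_{m+1}$. Maximal regularity therefore places $\varphi$, locally in time, in $\rH^1_t\rX^m\cap\rL^2_t\rH^2_z\rH^m_\rH\subset\rL^\infty_t\rH^1_z\rH^m_\rH$ for every $m$. It follows that $(\dt+\dz^2)\varphi\in\rL^\infty(I,\rX^m)$. The $z$-derivative of the one-dimensional heat kernel has $\rL^2$ norm $Cs^{-3/4}$, and further derivatives cost $s^{-1/2}$ in $z$ and $s^{-1}$ in time. Duhamel's formula thus shows that $\varphi$ and $\dz\varphi$ are parabolically H\"older on $I$. By \eqref{eq-Bstrong}, the same holds for $v$ and $\dz v$.

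Fix $t_0$ in the interior of $I$ and put $\pd=|t-t_0|^{1/2}+|z|$. All bounds below hold uniformly in $x$ and for all horizontal derivatives. With $V^\flat=V-\sum_jg_jY_j$, Lemma~\ref{lem-Z} gives
\begin{equation}\label{eq-reg}
\begin{gathered}
V^\flat=V^\flat(t_0,x,0)+O(\pd^{1/2}),\quad|V|+|z\dz V|=O(|z|^{-\gamma}),\quad W=O(|z|^{1-\gamma}),\\
\varphi=\varphi^0(t_0,x)+O(\pd^{1/2}),\quad\dz\varphi=O(|z|^{1/2}),\quad\Pi_0=\Pi_0(t_0,x)+O(\pd^{2/5}).
\end{gathered}
\end{equation}
The last bound follows from $V\in\rC^{1/5}(I,\rX^m)$ and the H\"older continuity of $\nabla\varphi$.
\end{step}

\begin{step}[Caloric test functions]
Fix $0\ne b\in\rC_c^\infty(1,2)$, put $\nu=\nu(\xi)=(1+i)\sqrt{\xi/2}$, and define
\begin{equation*}
\theta(t,z)=\int b(\xi)e^{i\xi t+\nu z}\d\xi\ \text{ and }\ \theta_\eps(t,z)=\eps^{-3}\theta\Big(\frac{t-t_0}{\eps^2},\frac z\eps\Big).
\end{equation*}
Then $\theta$ is a Schwartz function on $\R\times(-\infty,0]$, it solves $\dt\theta=\dz^2\theta$, and $\int\theta\d t=0$ for each $z$. Choose a cutoff $\chi(t,z)$ with support in $\operatorname{int}(I)\times(-h,0]$ which equals one near $(t_0,0)$, and write $\langle f\rangle_\eps=\iint\chi f\theta_\eps\d t\d z$. We use the symbol $\simeq$ for equality up to errors smaller than every power of $\eps$. Three properties are immediate.
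\begin{enumerate}[(a)]
\item If $u\in\rH^1_t\rL^2_z\cap\rL^2_t\rH^2_z$ and $u=\dz u=0$ at $z=0$, then $\langle\dt u+\dz^2u\rangle_\eps\simeq0$.
\item If $f$ is a polynomial in $z$ alone, then $\langle f\rangle_\eps\simeq0$.
\item If $f=O(\pd^\alpha|z|^{-\gamma})$, then $\langle f\rangle_\eps=O(\eps^{\alpha-\gamma})$.
\end{enumerate}

Extend $\omega$ by constants outside $[0,1]$, so that $Y_j$ is defined on the half-plane and bounded by $C(1+|z|^{-\gamma})$. For $\xi>0$, the Fourier transform $\int_0^\infty K^0_s(z)e^{i\xi s}\d s$ equals $e^{\bar\nu z}/\bar\nu$. With $\varsigma=\nu+\bar\nu$, we compute
\begin{equation*}
\int_{-\infty}^0e^{\varsigma z}\d z=\frac1\varsigma,\quad
\int_{-\infty}^0\frac{z^2}2e^{\varsigma z}\d z=\frac1{\varsigma^3},\quad
\int_{-\infty}^0ze^{\nu z}\frac{1-e^{\bar\nu z}}{\bar\nu}\d z=\frac1{\bar\nu}\Big(\frac1{\varsigma^2}-\frac1{\nu^2}\Big)=\frac{-1+3i}{\varsigma^3}.
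\end{equation*}
Put $b_0=b/(\bar\nu\varsigma)$ and $b_1=b/(\bar\nu\varsigma^3)$. Plancherel's formula, first for smooth $\omega$ and then by continuity, gives
\begin{equation}\label{eq-coef}
\langle Y_j\rangle_\eps\simeq\Xi_j[b_0](\eps),\quad
\Big\langle\frac{z^2}2Y_j\Big\rangle_\eps\simeq\eps^2\Xi_j[b_1](\eps),\quad
\Big\langle z\int_z^0Y_j\Big\rangle_\eps\simeq(-1+3i)\eps^2\Xi_j[b_1](\eps).
\end{equation}
We let $\sW_0$ be a Borel set of full measure on which Lemma~\ref{lem-rough} holds for $b_0$, $b_1$, and all rational $t_0$. It does not depend on $V_0$ or $\varphi_1$. From now on, $\omega\in\sW_0$.
\end{step}

\begin{step}[The surface trace]
Suppose that a smooth field $g$ satisfies $\int g\cdot\varphi^0(t)\d x=0$ for all $t\in(0,1)$. Then $u=\int g\cdot\varphi\d x$ has zero Cauchy data at $z=0$. By \eqref{eq-adj} and \eqref{eq-reg}, it holds that
\begin{equation*}
\dt u+\dz^2u=-\sum_jY_j\int_{\T^2}g\cdot\sD_j\varphi^0(t_0)\d x+\text{const}+O(\pd^{1/2}|z|^{-\gamma}).
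\end{equation*}
Properties (a)--(c) and \eqref{eq-coef} yield
\begin{equation*}
\sum_j\Xi_j[b_0](\eps)\int_{\T^2}g\cdot\sD_j\varphi^0(t_0)\d x=O(\eps^{2/5}).
\end{equation*}
By Lemma~\ref{lem-rough}, each integral vanishes for rational $t_0$, and by continuity for all $t_0$. Hence $\sD_j^*g$ has the same property as $g$. Starting from \eqref{eq-obs}, induction gives $\varphi^0(t)\in\sN$. By (G1), we have $\varphi^0(t,x)=\mathsf c(t)$ for $x\in\sO$, with a continuous function $\mathsf c$.
\end{step}

\begin{step}[The pressure]
Let $x\in\sO$. Then $\nH\varphi=O(|z|^{3/2})$, and so $f=-\DH\varphi-\sT\varphi$ is $O(|z|^{1/2})$. The function $\varphi-\int^t\Pi_0$, extended evenly in $z$, solves the backward heat equation in $(t,z)$ with source $f$. The pointwise Schauder estimate at $(t_0,0)$ gives a vector $\Pi(t_0,x)$ such that
\begin{equation}\label{eq-jet}
\dz\varphi=z\Pi(t_0,x)+O(\pd^{3/2})\ \text{ and }\ \varphi=\mathsf c(t)+\frac{z^2}2\Pi(t_0,x)+O(\pd^{5/2}).
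\end{equation}
To verify this, localize and write $\dz\varphi$ as the convolution of a source of size $O(\pd^{1/2})$ with a kernel of parabolic degree $-2$. Subtract the Taylor polynomial of parabolic degree one at $(t_0,0)$, whose constant term vanishes by the Neumann condition. The part of the integral within distance $2\pd$ of $(t_0,0)$ is $O(\pd^{3/2})$, and the rest is at most $C\pd^2\int_{\pd}^\infty s^{-3/2}\d s$.

The bounds are locally uniform in $t_0$, so $\Pi$ is continuous in time and smooth in $x$. Averaging \eqref{eq-adj} over $(-\eps,0)$ and letting $\eps\to0$ gives
\begin{equation}\label{eq-Pi}
\dot{\mathsf c}+\Pi=\Pi_0\quad\text{on }(0,1)\times\sO.
\end{equation}
In particular, $\dot{\mathsf c}$ is continuous and $\curlH\Pi=0$.

For fixed $x\in\sO$, the function $u=\curlH\varphi$ has zero Cauchy data at $z=0$ and solves $\dt u+\dz^2u=-\curlH(\DH\varphi+\sT_1\varphi)$. By \eqref{eq-reg} and \eqref{eq-jet}, with $\Pi$ evaluated at $t_0$, it holds that
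\begin{equation*}
\DH\varphi+\sT_1\varphi=\sum_j\Big(\frac{z^2}2Y_j\,E(\Pi)g_j+z\int_z^0Y_j\d z'\,(\divH g_j)\Pi\Big)+z^2k(x)+O(\pd^{5/2}|z|^{-\gamma})
\end{equation*}
for some smooth $k$. We take the curl and use (a)--(c), \eqref{eq-coef}, and Lemma~\ref{lem-rough}. For rational $t_0$ and every $j$, this gives
\begin{equation*}
\curlH\big(E(\Pi)g_j\big)+(-1+3i)\curlH\big((\divH g_j)\Pi\big)=0.
\end{equation*}
The imaginary part and $\curlH\Pi=0$ show that $\Pi$ is orthogonal to $\nH^\perp\divH g_j$ for all $j$. By (G2) and continuity, $\Pi=0$ on $(0,1)\times\sO'$ for some disc $\sO'\subset\sO$.
\end{step}

\begin{step}[Propagation down the water column]
Put $\tilde\varphi=\varphi-\mathsf c(t)$. Since $\sT$ annihilates constants, \eqref{eq-Pi} shows that $\dt\tilde\varphi+\Delta\tilde\varphi=-\sT\tilde\varphi$ below $\sO'$, with zero Cauchy data at $z=0$. We extend $\tilde\varphi$ by zero to $z>0$.

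Let $x_0\in\sO'$, let $t_0$ be any interior point of $I$, and let $0<h'<h''<h$. Take $\psi_0=z-\varkappa|x-x_0|^2$, with $\varkappa$ so large that $\{\psi\ge-h'',\,z\le0\}$ is a compact subset of $\operatorname{int}(I)\times\sO'\times(-h,0]$. Let $u=\chi_0(\psi)\tilde\varphi$, where $\chi_0=1$ on $[-h',\infty)$ and $\chi_0=0$ below $-h''$. The set $\{\psi\ge-h'\}$ contains the vertical segment above each of its points. On this set we therefore have
\begin{equation*}
|\dt u+\Delta u|\le C|z|^{-\gamma}|\nabla u|+C\int_z^0|z'|^{-\gamma}\big(|\nabla u|+|\nabla^2u|\big)\d z'.
\end{equation*}
By \eqref{eq-sup}, the first term contributes at most $C\lambda^{-1}\sI(u)$ to the right side of \eqref{eq-carl}. For the second, we use $e^{\Lambda(z)}\le e^{-c_\lambda\tau(z'-z)}e^{\Lambda(z')}$ for $z<z'$. Young's convolution inequality $\rL^{4/3}*\rL^{4/3}\subset\rL^2$ and $|z|^{-\gamma}\in\rL^4$ bound its contribution by
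\begin{equation*}
C_\lambda\tau^{-3/2}\iint(|\nabla u|^2+|\nabla^2u|^2)e^{2\Lambda}\le C_\lambda\tau^{-1/2}\sI(u).
\end{equation*}
We fix $\lambda$ large and absorb both terms for large $\tau$. What remains is the integral over $\{\psi<-h'\}$, so $\sI(u)\le C\exp(2\tau e^{-\lambda h'})$. Letting $\tau\to\infty$ gives $\tilde\varphi=0$ on $\{\psi>-h'\}$. As $t_0$, $x_0$, and $h'$ are arbitrary, $\tilde\varphi$ vanishes on $(0,1)\times\sO'\times(-h,0)$.
\end{step}

\begin{step}[Propagation across the layer]
The function
\begin{equation*}
\Theta=-V\cdot\tilde\varphi+\int_{-h}^z\dz V\cdot\tilde\varphi\d z'
\end{equation*}
has the same vertical derivative as $\int_z^0V\cdot\dz\varphi$. Hence \eqref{eq-adj} takes the form
\begin{equation}\label{eq-adj2}
\dt\tilde\varphi+\Delta\tilde\varphi+\sT_1\tilde\varphi+\nH(\Theta-\overline\Theta)=\Pi_1(t,x),
\end{equation}
where $\Pi_1$ is curl free. It vanishes on $\sO'$, because the left side does. Averaging in $z$ gives $\divH\Pi_1=\divH\overline{\sT_1\tilde\varphi}$. By \eqref{eq-reg}, for each $(t,x)$, it holds that
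\begin{equation}\label{eq-column}
\|\sT_1\tilde\varphi\|_{\rL^2_z}+\|\nH\Theta\|_{\rL^2_z}\le C\sup_z(|\tilde\varphi|+|\nabla\tilde\varphi|)
\ \text{ and }\
|\divH\Pi_1|\le C\big\||\nabla\tilde\varphi|+|\nabla^2\tilde\varphi|\big\|_{\rL^2_z}.
\end{equation}

Choose $\psi_0=\psi_0(x)$ on $\T^2$ with all critical points in $\sO'$. Such a function is obtained by composing a Morse function with a diffeomorphism. Let $\chi(t)$ have support in $\operatorname{int}(I)$ and equal one near $t_0$. Take $\varkappa$ so large that $\psi\le\min\psi_0-1$ on the support of $\chi'$. After even reflection in $z$, Lemma~\ref{lem-carleman} applies to $u=\chi\tilde\varphi$.

To estimate $\Pi_1$, let $\Lambda_1=\Lambda-\lambda\psi/2$ and $T=e^{\Lambda_1}(\partial_1+i\partial_2)e^{-\Lambda_1}$. Then $T^*T-TT^*=2\DH\Lambda_1$. Applied to $e^{\Lambda_1}(\Pi_{1,1}-i\Pi_{1,2})$, this gives
\begin{equation*}
2\int_{\T^2}\DH\Lambda_1|\Pi_1|^2e^{2\Lambda_1}\le\int_{\T^2}|\divH\Pi_1|^2e^{2\Lambda_1}.
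\end{equation*}
Outside $\sO'$, we have $\DH\Lambda_1\ge c\lambda^2\Lambda$ for large parameters. Since $e^{2\Lambda_1}=\tau\Lambda^{-1}e^{2\Lambda}$, it follows from \eqref{eq-column} that
\begin{equation*}
\iint|\chi\Pi_1|^2e^{2\Lambda}\le C\lambda^{-2}\iint\Lambda^{-1}|\chi\divH\Pi_1|^2e^{2\Lambda}\le C\lambda^{-2}\sI(u).
\end{equation*}
By \eqref{eq-column} and \eqref{eq-sup}, the other lower-order terms in \eqref{eq-adj2} contribute at most $C\lambda^{-1}\sI(u)$. For large $\lambda$, we are left with $\sI(u)\le C\iint|\chi'\tilde\varphi|^2e^{2\Lambda}$. Letting $\tau\to\infty$ shows that $\tilde\varphi$ vanishes on $\Omega$ for $t$ near $t_0$. Thus $\varphi(t)=\mathsf c(t)$ on $(0,1)$. Since $\varphi(t)$ has mean zero, $\varphi=0$, and continuity gives $\varphi_1=0$.\qedhere
\end{step}
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We first turn Theorem~\ref{thm-dense} into a coupling over one unit of time.

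\begin{lem}\label{lem-coupling}
Let $R,\kappa\ge1$ and let $\mathcal C\subset\sW_0$ be compact. There are $\bar d,C_0>0$ with the following property. For $U,U'\in\sK_R$ with $d=\|U'-U\|_2\le\bar d$, there is a coupling $(\omega,\omega')$ of $\ell$ with itself, measurable in $(U,U')$, such that outside an exceptional event of probability at most $C_0d$ one of the following alternatives holds.
\begin{enumerate}
\item $\|\omega'-\omega\|\le1$ and $\|S(U',\omega')-S(U,\omega)\|_2\le e^{-\kappa}d$.
\item $\omega'=\omega$ and $\omega\notin\mathcal C$.
\end{enumerate}
\end{lem}

\begin{proof}
For the solutions $V,V'$ with data $(U,\omega)$ and $(U',\omega+k)$, the equation for their difference gives
\begin{equation*}
S(U',\omega+k)-S(U,\omega)=\mathcal J_{V,V'}(U'-U)+\mathcal A_{V,V'}k.
\end{equation*}
At each point of $\sK_R\times\mathcal C$, the operator $\mathcal J_{V,V}$ is compact and $\mathcal A_{V,V}$ has dense range. Hence there is a finite-rank operator $Q\colon\rX^0\to\sH$ with $\|\mathcal J_{V,V}+\mathcal A_{V,V}Q\|<e^{-\kappa}$. By Lemmas~\ref{lem-linear} and~\ref{lem-local}, this inequality persists for nearby pairs of data. On $\sK_R$, the topologies of $\rX^0$ and $\rX^3$ coincide. We thus obtain a cover of $\sK_R\times\mathcal C$ by products of open balls $\mathcal U_i\times\mathcal V_i$, $i\le M$, operators $Q_i$, and $\bar d>0$ such that (i) holds with $\omega'=\omega+k_i$ and $k_i=Q_i(U'-U)$ whenever $(U,\omega)\in\mathcal U_i\times\mathcal V_i$.

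Given $U$, we make the balls $\mathcal V_i$ with $U\in\mathcal U_i$ disjoint by removing from each the preceding ones. The resulting sets $\mathcal V_i'$ cover $\mathcal C$. Let $\Psi(\omega)=\omega+k_i$ on $\mathcal V_i'$ and $\Psi(\omega)=\omega$ elsewhere. Each $\mathcal V_i'$ meets every line in at most $M$ intervals. The conditional measures of $\ell$ on lines parallel to $k_i$ are Gaussian with variance one in the Cameron--Martin norm. Translating $1_{\mathcal V_i'}\ell$ by $k_i$ therefore changes it by at most $CM\|k_i\|_\sH$ in total variation. Consequently, $\|\Psi_*\ell-\ell\|_{\mathrm{TV}}\le C_0d$.

By the Cameron--Martin formula, $\Psi_*\ell$ has a density $\mathsf D$ with respect to $\ell$, jointly measurable in the parameters. We accept $\omega'=\Psi(\omega)$ with probability $\min\{1,1/\mathsf D(\Psi(\omega))\}$. Otherwise we draw $\omega'$ from the normalized measure $(1-\mathsf D)_+\ell$. Then $\omega'$ has law $\ell$, and rejection is the exceptional event.
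\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We couple two solutions with small data, control the time at which the coupling fails, and iterate. The last step identifies the invariant measure. Fix $q\ge1$.

\begin{step}[Coupling of small data]
The parameters $\kappa$, $R\ge2$, $\mathcal C$, $d_*\le\min\{1,\bar d\}$, and $\eta\le1/2$ will be chosen in this order. Let $\|V_0\|_2,\|V_0'\|_2\le\eta$. We construct $V_n=S(V_{n-1},\omega_n)$ and $V_n'=S(V_{n-1}',\omega_n')$, and we put $d_n=\|V_n'-V_n\|_2$ and $r_n=r(\omega_n)$. The failure time $\sigma$ is the first $n\ge1$ at which an exceptional event occurs or $d_n>d_*e^{-n}$.

If $2\le n\le\sigma$ and $\|V_{n-2}\|_2+\|\omega_{n-1}\|\le R-1$, then $V_{n-1},V_{n-1}'\in\sK_R$ and $d_{n-1}\le\bar d$. In this case we draw $(\omega_n,\omega_n')$ from Lemma~\ref{lem-coupling}. In all other cases, $\omega_n'=\omega_n$ is a new sample of $\ell$. Each of $\omega_n$ and $\omega_n'$ then has law $\ell$ conditionally on the past.

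Put $L_1=L(2+r_1)$ and $L_j=L(2+\|V_{j-2}\|_2+r_{j-1}+r_j)$ for $j\ge2$. Comparing $V_1$ and $V_1'$ with $S(0,\omega_1)$ by \eqref{eq-lip}, where the preceding path is zero, gives $d_1\le2\eta e^{L_1}$. If $2\le j\le\sigma$ and no exceptional event occurs at step $j$, then \eqref{eq-lip} and Lemma~\ref{lem-coupling} give
\begin{equation}\label{eq-onestep}
\log d_j\le\log d_{j-1}+L_j-\kappa+\kappa\,\frac{\|V_{j-2}\|_2+r_{j-1}}{R-1}+\kappa1_{\{\omega_j\notin\mathcal C\}}.
\end{equation}
By \eqref{eq-energy}, we have $\|V_j\|_2\le1+C\sum_{i\le j}e^{-c(j-i)}r_i$. Since $L$ is convex and increasing, Jensen's inequality with geometric weights yields $\sum_{j\le n}L_j\le C+\sum_{j\le n}L(C_1(1+r_j))$. Here $C$ and $C_1$ do not depend on the parameters. Summation of \eqref{eq-onestep} gives
\begin{equation*}
\log d_n\le\log\eta+C+\kappa+\sum_{j\le n}(\Upsilon_j-\kappa),\quad
\Upsilon_j=L(C_1(1+r_j))+\frac{C\kappa}R(1+r_j)+\kappa1_{\{\omega_j\notin\mathcal C\}}.
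\end{equation*}
The $\Upsilon_j$ are independent and identically distributed. By Proposition~\ref{prop-energy}, they have all moments. We take $\kappa=4+\EE L(C_1(1+r_1))$, and then $R$ large and $\ell(\mathcal C)$ close to one, so that $\EE\Upsilon_1\le\kappa-2$.

Let $x_*=\log(d_*/\eta)-C-\kappa$, which is positive for small $\eta$. Failure at time $n$ requires an exceptional event or $\sum_{j\le n}(\Upsilon_j-\EE\Upsilon_j)>n+x_*$. The moment of order $2l$ of this sum is at most $C_ln^l$. Therefore
\begin{equation*}
\PP(\sigma=n)\le C_0d_*e^{1-n}+C_q(n+x_*)^{-q-1}.
\end{equation*}
Choosing first $d_*$ and then $\eta$ small, we arrive at
\begin{equation}\label{eq-sigma}
\PP(\sigma<\infty)\le\tfrac12\,4^{-q}\ \text{ and }\ \PP(n\le\sigma<\infty)\le Cn^{-q}.
\end{equation}
\end{step}

\begin{step}[Recurrence and the rate]
Let $\mathsf b(t)$ be the supremum of $|\sP_nf(U)-\sP_nf(U')|$ over integers $n\ge t$, states with $\|U\|_2,\|U'\|_2\le\eta$, and functions $f$ as in the theorem.

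Drive two arbitrary states $U,U'$ by the same noise. By \eqref{eq-energy}, both norms are bounded by the scalar chain $y_n=e^{-c}y_{n-1}+Cr_n$ with $y_0=\|U\|_2+\|U'\|_2$. Its return times to a large fixed interval have an exponential moment of size $C(1+y_0)$. Since $r$ is arbitrarily small with positive probability, the chain passes from this interval into $[0,\eta]$ in a fixed number of steps with probability bounded below. The first entrance time into $[0,\eta]$ thus has an exponential moment of size $C(1+y_0)$. By the Markov property,
\begin{equation}\label{eq-recur}
|\sP_nf(U)-\sP_nf(U')|\le C(1+\|U\|_2+\|U'\|_2)e^{-c'n}+\mathsf b(n/2).
\end{equation}

We return to the coupling of Step~1. On $\{\sigma>n\}$, we have $|f(V_n)-f(V_n')|\le e^{-n}$. The event $\{n/2<\sigma\le n\}$ has probability at most $Cn^{-q}$. On $\{\sigma\le n/2\}$, we apply \eqref{eq-recur} at time $\sigma$ and use $\EE\max_{j\le n}(\|V_j\|_2+\|V_j'\|_2)\le Cn$. With \eqref{eq-sigma}, this gives
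\begin{equation*}
\mathsf b(t)\le Ct^{-q}+\tfrac12\,4^{-q}\,\mathsf b(t/4),\quad t\ge1.
\end{equation*}
Since $\mathsf b\le2$, iteration yields $\mathsf b(t)\le Ct^{-q}$. Thus \eqref{eq-recur} becomes
\begin{equation}\label{eq-final}
|\sP_nf(U)-\sP_nf(U')|\le C_q(1+\|U\|_2+\|U'\|_2)n^{-q}.
\end{equation}
\end{step}

\begin{step}[The invariant measure]
By \eqref{eq-energy} and Proposition~\ref{prop-global}(i), the laws of the $V_n$ are tight in $\rX^3$. The Krylov--Bogoliubov argument gives a measure $\mu$ which is invariant for $\sP_1$ and satisfies $\int\|U\|_2\d\mu<\infty$. Integrating \eqref{eq-final} with respect to $U'$ proves the asserted rate at integer times. The test functions determine Borel measures on $\rX^3$, so $\mu$ is the only invariant probability measure of $\sP_1$. As $\mu\sP_s$ is another one, $\mu$ is invariant for the whole semigroup. For noninteger $t$, we condition on $V(t-\lfloor t\rfloor)$ and use \eqref{eq-energy}.

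Finally, let $\mathsf F\colon\rX^0\to\R^n$ be a bounded linear surjection and fix $V_0$. The map $\mathsf FS(V_0,\cdot)$ is smooth. By Theorem~\ref{thm-dense}, at almost every $\omega$ its derivative is invertible on the span of some $n$ members of a fixed countable dense subset of $\sH$. On the translates of such a span, the conditional measures of $\ell$ have densities. By the inverse function theorem, the preimage of a Lebesgue null set is thus an $\ell$-null set. Integrating with respect to $\mu(\mathrm dV_0)$ proves the last assertion.\qedhere
\end{step}
\end{proof}

\end{document}
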